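\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pow}{\mathcal P}
\newcommand{\cont}{\mathfrak c}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Tkachenko's problem on $\R$-factorizable groups]
{The independence of Tkachenko's problem on $\R$-factorizable groups}
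\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05, 54H11; Secondary 54A35, 54A25, 03E35}
\keywords{$\R$-factorizable group, pseudo-$\aleph_1$-compact space,
  $\omega$-uniform continuity, $Q$-set, forcing}

\begin{document}
\begin{abstract}
A topological group is $\R$-factorizable if each continuous real-valued
function on it factors through a continuous homomorphism onto a
second-countable group. Tkachenko's problem asks whether such a group must
be pseudo-$\aleph_1$-compact. We prove that this is independent of ZFC.
The answer is affirmative if there is no $Q$-set, in particular if
$2^{\aleph_0}<2^{\aleph_1}$, and it is negative in a ccc forcing extension.
In that extension, $\R$-factorizability is not preserved by continuous
homomorphic images, by squares, by products with compact groups, or by
homeomorphisms between groups.
\end{abstract}
\maketitle

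\section{Introduction}

Topological groups are assumed Hausdorff throughout. A group $G$ is
\emph{$\R$-factorizable} if, for every continuous $f:G\to\R$, there are a
continuous homomorphism $p$ of $G$ onto a second-countable group $M$ and a
continuous $h:M\to\R$ with $f=h\circ p$. It is \emph{$m$-factorizable} if the
same holds for continuous maps into arbitrary metrizable spaces. A family of
subsets of a space is \emph{discrete} if each point has a neighbourhood
meeting at most one of its members. A Tychonoff space is
\emph{pseudo-$\aleph_1$-compact} if every discrete family of nonempty open
sets in it is countable.

Compact groups are $\R$-factorizable by a theorem of Pontryagin, and the work
of Comfort and Ross~\cite{CR66} on uniform continuity extends this to
pseudocompact groups. The class was introduced by
Tkachenko~\cite{Tk91a,Tk91b}. It contains all Lindel\"of groups and all
subgroups of $\sigma$-compact groups; see~\cite[Chapter~8]{AT08}. Xie and
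Lin~\cite{XL12} showed that it consists of the $\omega$-narrow groups on
which every continuous real-valued function is $\omega$-uniformly continuous.

A basic question about this class, which goes back to Tkachenko, is the
following:
\[
 \text{Is every $\R$-factorizable group pseudo-$\aleph_1$-compact?}
\]
Equivalently, is every $\R$-factorizable group $m$-factorizable? The question
is closely tied to the problems of whether the class is closed under
continuous homomorphic images, under squares, and under products with compact
groups~\cite{AT08,RS25}.

Affirmative answers are known for $P$-groups~\cite{Tk04} and for groups $G$
with $w(G)^{\aleph_0}<2^{\aleph_1}$~\cite[Section~8.5]{AT08}. The strongest
general restriction on a counterexample that we know of is due to
Reznichenko and Sipacheva.

\begin{theorem}[\cite{RS25}]\label{thm:RS}
An $\R$-factorizable group that is not pseudo-$\aleph_1$-compact is
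submetrizable and has weight greater than $\aleph_1$.
\end{theorem}

These results leave groups of large weight untouched, even under the
generalized continuum hypothesis.

Our starting point is the recent solution of the Itzkowitz problem by Peng,
Xie and Yang~\cite{PXY26}. They prove in ZFC that the left and right
uniformities of a group coincide whenever they have the same bounded
uniformly continuous real-valued functions. Tkachenko's problem has the same
form: a property is assumed for real-valued functions and is sought for maps
into all metric spaces. The obstacle is also the same, since a small
translation may carry points from one member of a discrete family into
another. In~\cite{PXY26} this is excluded by marking the members and
comparing cardinals. Here a cardinal comparison succeeds under a weak form of
the continuum hypothesis, and ZFC alone does not suffice.

A \emph{$Q$-set} is an uncountable set of reals all of whose subsets are
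relative $G_\delta$-sets. Its existence implies
$2^{\aleph_0}=2^{\aleph_1}$; see~\cite{Miller84}. Our result is as follows.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If there is no $Q$-set, in particular if $2^{\aleph_0}<2^{\aleph_1}$,
then every $\R$-factorizable group is pseudo-$\aleph_1$-compact.
\item If $2^{\aleph_1}=\aleph_2$, then some ccc forcing extension contains a
Boolean topological group of cardinality $\aleph_1$ that is not
pseudo-$\aleph_1$-compact and all of whose subgroups are $\R$-factorizable.
\end{enumerate}
Hence, if ZFC is consistent, it does not decide Tkachenko's problem.
\end{theorem}

The group in (ii) also gives consistent negative answers to the three
preservation problems above; see Corollary~\ref{cor:failure}.

Section~\ref{sec:prelim} contains a coding lemma for discrete families, which
removes the weight of the group from the problem, and two auxiliary facts.
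In Section~\ref{sec:main} we deduce (i) by a count of the kind used by Jones
for normal spaces~\cite{Jones37}, followed by a diagonal argument. We then
prove (ii). The main step is the countable chain condition, where two
conditions are amalgamated with the help of initial segments of finitely many
others. Neither Theorem~\ref{thm:RS} nor the theorem of~\cite{PXY26} is used
in the proofs.

We write $\cont=2^{\aleph_0}$, $\Pow(u)$ for the power set of $u$, and
$[X]^{<\omega}$ for the set of finite subsets of $X$. Forcing terminology
follows~\cite{Kunen80}; in particular, $q\le p$ means that $q$ is stronger
than $p$.

\section{Definitions and preliminary results}\label{sec:prelim}

A real-valued function on $G$ has the form $h\circ p$, with $h$ continuous,
exactly when it is continuous in the topology induced on $G$ by $p$. We use
this without further comment.

An $\R$-factorizable group may have a very large number of second-countable
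quotients. The first lemma shows that the subsets of a discrete family can
be coded using only quotients attached to its members.

\begin{lemma}\label{lem:coding}
Let $G$ be $\R$-factorizable, let $(U_i)_{i\in I}$ be a discrete family of
nonempty open sets, and choose $x_i\in U_i$. Put $X=\{x_i:i\in I\}$. There are
continuous homomorphisms $p_i$, $i\in I$, of $G$ onto second-countable groups
with the following property. For every $B\subseteq I$ there is a countable
$C\subseteq I$ such that $\{x_i:i\in B\}$ is a $G_\delta$-subset of $X$ in
the topology $\sigma_C$ induced by the maps $p_i$, $i\in C$.
\end{lemma}

\begin{proof}
Choose continuous functions $f_i:G\to[0,1]$ with $f_i(x_i)=1$ and $f_i=0$
outside $U_i$. Let $f_i$ factor through $p_i:G\to M_i$. Then
\[
 V_i=\{x:f_i(x)>0\}=p_i^{-1}(O_i)
\]
for some open $O_i\subseteq M_i$. For every set $N\subseteq G$ we have
\begin{equation}\label{eq:saturation}
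 NV_i=p_i^{-1}\bigl(p_i(N)\,O_i\bigr).
\end{equation}
Thus $NV_i$ is open in the topology induced by $p_i$, whatever $N$ is.

Fix $B\subseteq I$. The function $f=\sum_{i\notin B}f_i$ is continuous, because
the family is discrete. It therefore factors through a continuous homomorphism
$p$ onto a second-countable group $M$. Let $(W_n)_{n<\omega}$ be a base of
symmetric open neighbourhoods of the identity of $M$, and put
$N_n=p^{-1}(W_n)$. Choose a countable $C\subseteq B$ such that
$\{p(x_i):i\in C\}$ is dense in $\{p(x_i):i\in B\}$, and put
\[
 Y_n=\bigcup_{i\in C}N_nV_i .
\]
By~\eqref{eq:saturation}, each $Y_n$ is $\sigma_C$-open.

Let $j\in B$. For every $n$ there is $i\in C$ with $x_j\in N_nx_i$, and so
$x_j\in Y_n$. Now let $j\notin B$. Then $f(x_j)=1$, so for some $n$ the
function $f$ is positive on $N_nx_j$. Since $f$ vanishes on $V_i$ for every
$i\in C$, the set $N_nx_j$ misses all these $V_i$. As $N_n$ is symmetric,
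$x_j\notin Y_n$. Hence
$X\cap\bigcap_nY_n=\{x_i:i\in B\}$.
\end{proof}

The next lemma is known; see~\cite[Section~8.5]{AT08}. We give the short proof.

\begin{lemma}\label{lem:known}
For an $\R$-factorizable group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is pseudo-$\aleph_1$-compact;
\item $G$ is $m$-factorizable;
\item $G\times K$ is $\R$-factorizable for every compact group $K$;
\item $G\times\mathbb Z_2^{\omega_1}$ is $\R$-factorizable.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). A metrizable continuous image of $G$ is
pseudo-$\aleph_1$-compact, so it is separable and embeds in $\R^\omega$.
Factor each coordinate and take the diagonal product of the resulting
homomorphisms. This gives (ii).

Assume (ii), and let $f:G\times K\to\R$ be continuous. The map
$x\mapsto f(x,\cdot)$ is continuous from $G$ to the Banach space $C(K)$, so it
equals $h\circ p$ with $p(G)$ second countable. Its range is separable. Since
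$K$ is $\R$-factorizable, all functions in this range factor through a single
metrizable quotient $q:K\to K_0$. Then $f$ factors through $p\times q$, which
proves (iii). Clearly (iii) implies (iv).

Suppose that (i) fails. Take a discrete family $(U_\gamma)_{\gamma<\omega_1}$,
with $x_\gamma$ and $f_\gamma$ as in the proof of Lemma~\ref{lem:coding}. The
function $f(x,k)=\sum_\gamma f_\gamma(x)k(\gamma)$ is continuous on
$G\times\mathbb Z_2^{\omega_1}$, where $k(\gamma)\in\{0,1\}$. A continuous
homomorphism from $\mathbb Z_2^{\omega_1}$ to a second-countable group
contains all but countably many unit vectors $e_\gamma$ in its kernel.
However, $f(x_\gamma,e_\gamma)\ne f(x_\gamma,0)$ for every $\gamma$. Thus (iv)
fails.
\end{proof}

Our example will be recognized through the following criterion.

\begin{lemma}\label{lem:criterion}
Let $G$ be an abelian topological group in which every open set is a union of
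countably many cosets of open subgroups of countable index. Then every
subgroup of $G$ is $\R$-factorizable. If $G$ has an uncountable disjoint
family of nonempty open sets, then $G$ is not pseudo-$\aleph_1$-compact.
\end{lemma}

\begin{proof}
The hypothesis passes to subgroups, so for the first assertion it suffices to
treat $G$. Let $f:G\to\R$ be continuous. Apply the hypothesis to the preimages
of the open intervals with rational endpoints, and let $K_n$, $n<\omega$, be
the subgroups that occur. Then $f$ is continuous in the topology induced by
the natural homomorphism from $G$ to the second-countable group
$\prod_nG/K_n$.

Now let $(U_\gamma)_{\gamma<\omega_1}$ be disjoint nonempty open sets. Their
union is a countable union of cosets of open subgroups, so one of these
cosets, say $L$, meets uncountably many $U_\gamma$. The set $L$ is clopen, and
the nonempty sets $L\cap U_\gamma$ partition it into open sets. They therefore
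form a discrete family in $G$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the affirmative half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:positive}
Suppose that an $\R$-factorizable group has a discrete family of $\kappa$
nonempty open sets, where $\kappa$ is infinite. Then $2^\kappa=\cont$. If
$\kappa$ is uncountable, then there is a $Q$-set.
\end{theorem}

\begin{proof}
Use the notation of Lemma~\ref{lem:coding}. Each $\sigma_C$ is second
countable, so it has at most $\cont$ sets of type $G_\delta$. Hence
\[
 2^\kappa\le\kappa^{\aleph_0}\cdot\cont .
\]
This inequality is false for $\kappa=\cont$. Since subfamilies of discrete
families are discrete, it follows that $\kappa<\cont$, and then
$2^\kappa=\cont$.

Suppose that $\kappa$ is uncountable. We may assume that $I=\omega_1$.
Partition $X$ into uncountable sets $X_\delta$, $\delta<\omega_1$. Suppose
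that every $X_\delta$ has a subset $B_\delta$ that is not a $G_\delta$-set in
$(X_\delta,\sigma_\delta)$. Then $\bigcup_\delta B_\delta$ is not a
$G_\delta$-set in $(X,\sigma_\delta)$ for any $\delta<\omega_1$. This
contradicts Lemma~\ref{lem:coding}, because every countable
$C\subseteq\omega_1$ is contained in some such $\delta$.

Thus, for some $\delta$, all subsets of $(X_\delta,\sigma_\delta)$ are
$G_\delta$-sets. In particular $\sigma_\delta$ separates the points of
$X_\delta$, so this space is separable and metrizable. Its cardinality is
$\aleph_1<\cont$. It is therefore zero-dimensional and embeds in $\R$, and
its image is a $Q$-set.
\end{proof}

We turn to the counterexample. From now on the ground model satisfies
$2^{\aleph_1}=\aleph_2$. We first add $\aleph_1$ disjoint cosets of subgroups
of countable index and declare them open. Then, repeatedly, we fill an open
set with countably many new cosets and declare these open as well.

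\medskip
\noindent\textbf{The forcing.}
Regard $G=[\omega_1]^{<\omega}$ and $T=[\omega]^{<\omega}$ as vector spaces
over the two-element field, with symmetric difference as addition. A map $a$
from a subspace of $G$ to $T$ is \emph{affine} if $x\mapsto a(x)+a(0)$ is
linear. Put $Z(a)=a^{-1}(0)$, and call its elements the \emph{zeros} of $a$.

A \emph{precondition} is a function $p$, with finite domain contained in
$\omega_2$, whose values are affine maps from finite subspaces of $G$ to $T$.
We write $q\le p$ if $\dom p\subseteq\dom q$ and $q(\beta)$ extends $p(\beta)$
for every $\beta\in\dom p$.

By recursion on $\alpha\in[\omega_1,\omega_2]$ we define a set $\PP_\alpha$ of
preconditions and, if $\alpha<\omega_2$, a $\PP_\alpha$-name $\dot O_\alpha$
for a subset of $G$. The names are specified after Lemma~\ref{lem:extension}.
A precondition $p$ belongs to $\PP_\alpha$ if $\dom p\subseteq\alpha$ and the
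following hold.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item The sets $Z(p(\gamma))$, $\gamma\in\omega_1\cap\dom p$, are pairwise
disjoint, and every element of $Z(p(\gamma))$ contains an ordinal
$\ge\gamma$.
\item For $\beta\in\dom p\setminus\omega_1$, we have
$p\rest\beta\in\PP_\beta$ and
$p\rest\beta\Vdash_{\PP_\beta}Z(p(\beta))\subseteq\dot O_\beta$.
\end{enumerate}
Condition (P2) is preserved when $p\rest\beta$ is strengthened. Hence, if
$\omega_1\le\beta\le\alpha$, $p\in\PP_\alpha$, and $r\in\PP_\beta$ satisfies
$r\le p\rest\beta$, then $r\cup p\rest[\beta,\alpha)\in\PP_\alpha$. In
particular, $\PP_\beta$ is a complete suborder of $\PP_\alpha$.

\begin{lemma}\label{lem:extension}
Let $p\in\PP_\alpha$, let $H\subseteq\alpha$ be finite, and let $F$ be a
finite subspace of $G$ containing the domains of all $p(\beta)$. There is
$q\le p$ in $\PP_\alpha$ with $\dom q=H\cup\dom p$ such that every $q(\beta)$
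has domain $F$ and no new zeros occur: $Z(q(\beta))=Z(p(\beta))$ for
$\beta\in\dom p$, and $Z(q(\beta))=\varnothing$ otherwise.
\end{lemma}

\begin{proof}
At a new coordinate, start with a map on $\{0\}$ having a nonzero value. Let
$a$ be affine on a finite subspace $F_0$, and let $v\notin F_0$. Choose
$t\in T$ outside the span of $a(F_0)$, and put
\[
 a(x+v)=a(x)+t\qquad(x\in F_0).
\]
The extension is affine and has no new zeros. Repeat this until every domain
equals $F$. Then (P1) is unchanged, and (P2) follows by induction on $\beta$.
\end{proof}

A generic filter for $\PP_\alpha$ thus gives affine maps $\pi_\beta:G\to T$,
$\beta<\alpha$. The extension step above always adds new values, so each
$\pi_\beta$ has infinite range. Hence
\[
 K_\beta=\{x\in G:\pi_\beta(x)=\pi_\beta(0)\}
\]
is a subgroup of countably infinite index, and its cosets are the nonempty
fibres of $\pi_\beta$. Let $\tau_\alpha$ be the group topology on $G$ whose
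basic neighbourhoods of $0$ are the finite intersections of the $K_\beta$,
$\beta<\alpha$. It is Hausdorff. Indeed, given $x\ne0$ and a condition, we can
add at an unused coordinate $\gamma<\omega_1$ a map on $\{0,x\}$ with two
distinct nonzero values.

We now choose the names. A \emph{code} is a function assigning to each $g\in G$
a countable set of preconditions. There are $\aleph_2^{\aleph_1}=\aleph_2$
codes. List them as $c_\beta$, with $\beta$ ranging over the limit ordinals in
$[\omega_1,\omega_2)$, so that each code occurs cofinally often. Suppose that
all preconditions occurring in $c_\beta$ belong to $\PP_\beta$. Then, for every
$n<\omega$, let $\dot O_{\beta+n}$ name the $\tau_\beta$-interior of the set
named by
\[
 \{(\check g,p):g\in G,\ p\in c_\beta(g)\}.
\]
Otherwise let all $\dot O_{\beta+n}$ name the empty set. In either case, every
$\dot O_\alpha$ is forced to be $\tau_\alpha$-open. This is the only property
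of the names used in the next two lemmas.

\begin{definition}
A condition $p\in\PP_\alpha$ is \emph{witnessed} if, for every
$\beta\in\dom p\setminus\omega_1$ and every $g\in Z(p(\beta))$,
\begin{equation}\label{eq:witness}
 p\rest\beta\ \Vdash\
 \{x\in G:\pi_{\beta'}(x)=\pi_{\beta'}(g)\text{ for all }
   \beta'\in\beta\cap\dom p\}\subseteq\dot O_\beta .
\end{equation}
It is \emph{normal} if, in addition, there is a finite $u\subseteq\omega_1$
such that every $p(\beta)$ has domain $\Pow(u)$.
\end{definition}

\begin{lemma}\label{lem:normal}
The normal conditions are dense in $\PP_\alpha$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:extension} to a witnessed condition gives a witnessed
condition, and every finite subspace of $G$ lies in some $\Pow(u)$. It
therefore suffices to find witnessed extensions. We use induction on $\alpha$.

Let $p\in\PP_\alpha$. If $\dom p\subseteq\omega_1$, then $p$ is witnessed.
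Otherwise put $\beta=\max\dom p$. The condition $p\rest\beta$ forces that the
finite set $Z(p(\beta))$ lies in the $\tau_\beta$-open set $\dot O_\beta$.
Hence there are $r\le p\rest\beta$ in $\PP_\beta$ and a finite
$H\subseteq\beta$ such that
\[
 r\Vdash Z(p(\beta))+\bigcap_{\beta'\in H}K_{\beta'}\subseteq\dot O_\beta .
\]
By Lemma~\ref{lem:extension} and the induction hypothesis, we may assume that
$H\subseteq\dom r$ and that $r$ is witnessed. Then
$r\cup\{(\beta,p(\beta))\}$ is a witnessed extension of $p$.
\end{proof}

When two conditions are amalgamated at a common coordinate $\beta$, linearity
creates new zeros, and these must be forced into $\dot O_\beta$. The
neighbourhoods supplied by the two conditions may be unable to contain them.
We put each new zero into a neighbourhood supplied by a further condition.
Only the part of that condition below $\beta$ is needed, and this makes the
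process terminate.

\begin{lemma}\label{lem:ccc}
For $\omega_1\le\alpha\le\omega_2$, the order $\PP_\alpha$ has the countable
chain condition.
\end{lemma}

\begin{proof}
Let $(p_\xi)_{\xi<\omega_1}$ be normal conditions. We show that two of them are
compatible. Let $F_\xi=\Pow(u_\xi)$ be the common domain of the maps in
$p_\xi$. After passing to an uncountable subfamily, we may assume the
following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sets $u_\xi$ have the same size and form a $\Delta$-system with root
$u$. The sets $\dom p_\xi$ form a $\Delta$-system with root $D$. Put
$R=\Pow(u)$.
\item There are a finite space $F\supseteq R$ and linear isomorphisms
$j_\xi:F\to F_\xi$, equal to the identity on $R$, such that for each
$\beta\in D$ the map $a_\beta=p_\xi(\beta)\circ j_\xi$ does not depend on
$\xi$.
\item Every element of $\dom p_\xi\setminus D$ is greater than every element
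of $u$.
\end{enumerate}
For (b), note that there are only countably many maps from $F$ to $T$. For
(c), only countably many conditions have to be discarded. Since the sets
$u_\xi\setminus u$ are pairwise disjoint, we can now select a sequence from the
family, denoted by $(p_n)_{n<\omega}$, such that
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item if $n<n'$, every element of $u_{n'}\setminus u$ is greater than every
element of $\omega_1\cap\dom p_n$.
\end{enumerate}

Put $N_n=\Pow(u_n\setminus u)$. Then $F_n=R\oplus N_n$ and
$\sum_nF_n=R\oplus\bigoplus_nN_n$. There is therefore a linear map
$\varphi:\sum_nF_n\to F$ that agrees with $j_n^{-1}$ on every $F_n$. Put
$\varphi_n=j_n\circ\varphi$; this is a linear retraction onto $F_n$.

\medskip
\noindent\textbf{Step 1: the auxiliary conditions.}
List $D\setminus\omega_1$ as $\beta_1>\dots>\beta_k$, where $k=0$ is allowed.
Put $t_0=2$ and $t_i=t_{i-1}+|F|^{t_{i-1}}$, and let $m=t_k$. We define sets of
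indices $J_0\subseteq\dots\subseteq J_k$, each a final segment of
$\{1,\dots,m\}$ with $|J_i|\le t_i$. To every $n\in J_k$ we attach an ordinal
$h(n)$ and a subspace $A_n\supseteq F_n$. Write
\[
 E_i=\sum_{n\in J_{i-1}}F_n\qquad(1\le i\le k+1).
\]

Put $J_0=\{m-1,m\}$, and let $h(n)=\alpha$ and $A_n=F_n$ for $n\in J_0$. Let
$1\le i\le k$, and suppose that $J_{i-1}$ has been defined. Consider the cosets
$z+R\subseteq E_i$ that are not contained in any $A_n$ with $n\in J_{i-1}$.
There are at most $|E_i|\le|F|^{t_{i-1}}$ of them. To each such coset assign
its own new index $n$, using the indices immediately below $\min J_{i-1}$, and
put
\[
 h(n)=\beta_i,\qquad A_n=F_n+\{0,z\}.
\]
Let $J_i$ consist of $J_{i-1}$ and the new indices.

The construction has the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item If $n\in J_{i-1}$, then $A_n\subseteq E_i$. For $1\le i\le k$, we have
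$J_{i-1}=\{n\in J_k:h(n)>\beta_i\}$.
\item For $1\le i\le k$, every point of $E_i$ lies in some $A_n$ with
$h(n)\ge\beta_i$.
\item Every $x\in A_n\setminus F_n$ contains an element of $u_{n'}\setminus u$
for some $n'>n$.
\item $A_n\cap A_{n'}=R$ whenever $n\ne n'$.
\end{enumerate}
Properties (A1) and (A2) are immediate. For the other two, let $n$ be the index
assigned to $z+R$ at stage $i$. Since $z\in E_i\setminus R$, it has a nonzero
component in some $N_{n'}$ with $n'\in J_{i-1}$. Here $n'>n$, and adding an
element of $F_n$ does not change this component. This proves (A3).

Moreover, $A_n\cap E_i=R\cup(z+R)$. If $n'\in J_{i-1}$, then $A_{n'}$ is
contained in $E_i$ and is a union of cosets of $R$ other than $z+R$. Hence
$A_n\cap A_{n'}=R$. If $n'\ne n$ is assigned to $z'+R$ at the same stage, then
a point of $A_n\cap A_{n'}$ has zero components in $N_n$ and $N_{n'}$. It thus
lies in $E_i$, and so in both $R\cup(z+R)$ and $R\cup(z'+R)$. Again it lies in
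$R$. Finally $F_{m-1}\cap F_m=R$, and (A4) follows.

\medskip
\noindent\textbf{Step 2: the amalgam.}
Define a precondition $q$ by
\[
 q(\beta)=
 \begin{cases}
  a_\beta\circ\varphi\rest E_i,&\beta=\beta_i,\\
  a_\beta\circ\varphi\rest E_{k+1},&\beta\in D\cap\omega_1,\\
  p_n(\beta)\circ\varphi_n\rest A_n,
     &n\in J_k,\ \beta\in\dom p_n\setminus D,\ \beta<h(n).
 \end{cases}
\]
The three cases do not overlap, and in the last case $n$ is determined by
$\beta$. By (b) and (A1), whenever $n\in J_k$, $\beta\in\dom p_n$ and
$\beta<h(n)$, the map $q(\beta)$ is defined on $A_n$ and
\begin{equation}\label{eq:fold}
 q(\beta)(x)=p_n(\beta)(\varphi_n(x))\qquad(x\in A_n).
\end{equation}
In particular, $q\le p_n\rest h(n)$ for all $n\in J_k$. Thus $q$ extends both
$p_{m-1}$ and $p_m$. It remains to show that $q\in\PP_\alpha$.

\medskip
\noindent\textbf{Claim 1:} $q$ satisfies (P1).

Let $\gamma<\omega_1$, and let $x$ be a zero of $q(\gamma)$. We first show that
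$x$ contains an ordinal $\ge\gamma$. Suppose that $\gamma\in D$. If $x\in R$,
then $x$ is a zero of $p_m(\gamma)$, and we are done. Otherwise $x$ meets
$u_n\setminus u$ for some $n\ge1$, and (d) applies because
$\gamma\in\dom p_0$. Suppose that $\gamma\in\dom p_n\setminus D$. If
$x\in F_n$, then $x$ is a zero of $p_n(\gamma)$. Otherwise (A3) and (d) apply.

Now suppose that $x$ is also a zero of $q(\gamma')$, where
$\gamma\ne\gamma'<\omega_1$. If $\gamma,\gamma'\in D$, then $\varphi_m(x)$ is a
common zero of $p_m(\gamma)$ and $p_m(\gamma')$, which is impossible. We may
therefore assume that $\gamma\in\dom p_n\setminus D$, so that $x\in A_n$. If
$\gamma'\in\dom p_n$, then \eqref{eq:fold} makes $\varphi_n(x)$ a common zero
of $p_n(\gamma)$ and $p_n(\gamma')$, which is also impossible. Otherwise
$\gamma'\in\dom p_{n'}\setminus D$ for some $n'\ne n$, and $x\in R$ by (A4).
Then $x$ is a zero of $p_n(\gamma)$, while all its elements are below $\gamma$
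by (c). This contradicts (P1) for $p_n$.

\medskip
\noindent\textbf{Claim 2:} $q$ satisfies (P2).

We use induction on $\beta\in\dom q\setminus\omega_1$. By Claim~1 and the
induction hypothesis, $q\rest\beta\in\PP_\beta$. Let $x\in Z(q(\beta))$. There
is $n\in J_k$ such that
\[
 \beta\in\dom p_n,\qquad h(n)\ge\beta,\qquad x\in A_n,\qquad
 g=\varphi_n(x)\in Z(p_n(\beta)).
\]
If $\beta\notin D$, this is the definition of $q(\beta)$. If $\beta=\beta_i$,
choose $n$ by (A2) and observe that
$p_n(\beta)(\varphi_n(x))=a_\beta(\varphi(x))=0$.

Every $\beta'\in\beta\cap\dom p_n$ is less than $h(n)$. Hence \eqref{eq:fold}
gives
\[
 q(\beta')(x)=p_n(\beta')(g)=q(\beta')(g).
\]
Thus $q\rest\beta$ forces $\pi_{\beta'}(x)=\pi_{\beta'}(g)$ for all these
$\beta'$. Also $q\rest\beta\le p_n\rest\beta$, and $p_n$ is witnessed. By
\eqref{eq:witness}, $q\rest\beta\Vdash x\in\dot O_\beta$.

The two claims show that $p_{m-1}$ and $p_m$ are compatible. Together with
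Lemma~\ref{lem:normal}, this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:example}
In the extension by $\PP_{\omega_2}$, give $G$ the topology $\tau_{\omega_2}$.
Then the following hold.
\begin{enumerate}
\item The sets $U_\gamma=\pi_\gamma^{-1}(0)$, $\gamma<\omega_1$, are nonempty,
open and pairwise disjoint.
\item Every open set is a union of countably many cosets of subgroups
$K_\beta$.
\end{enumerate}
Consequently, $G$ is not pseudo-$\aleph_1$-compact, and every subgroup of $G$
is $\R$-factorizable.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the generic filter. By Lemma~\ref{lem:ccc}, cardinals and
cofinalities are preserved.

The sets $U_\gamma$ are open, and they are disjoint by (P1). To see that
$U_\gamma$ is nonempty, take a condition $p$ with $\gamma\in\dom p$ and put
$a=p(\gamma)$. Choose $\xi\in[\gamma,\omega_1)$ greater than every ordinal
occurring in the domain of a map of $p$. With $v=\{\xi\}$, extend $a$ by
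\[
 a(x+v)=a(x)+a(0)\qquad(x\in\dom a).
\]
Now $v$ is a zero. Every new zero contains $\xi$, so (P1) is preserved, and we
obtain a stronger condition. Assertion (i) follows by density.

Let $O\subseteq G$ be open. For every $g\in O$, choose a finite
$H_g\subseteq\omega_2$ with $g+\bigcap_{\beta'\in H_g}K_{\beta'}\subseteq O$.
By the countable chain condition, there is a code $c$ in the ground model,
consisting of conditions in $\PP_{\omega_2}$, such that
\[
 O=\{g\in G:c(g)\cap\Gamma\ne\varnothing\}.
\]
Since $|G|=\aleph_1$, we can choose a limit ordinal
$\beta\in[\omega_1,\omega_2)$ such that $c_\beta=c$, all conditions occurring in
$c$ belong to $\PP_\beta$, and all $H_g$ are contained in $\beta$. Then $O$
belongs to the extension by $\Gamma\cap\PP_\beta$, and it is $\tau_\beta$-open
there. Hence every $\dot O_{\beta+n}$ is interpreted as $O$. By (P2),
\[
 \bigcup_{n<\omega}\pi_{\beta+n}^{-1}(0)\subseteq O .
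\]

Conversely, let $g\in O$, and choose $r\in\Gamma\cap\PP_\beta$ forcing
$g\in\dot O_\beta$. Given $p\le r$, take $n$ with $\beta+n\notin\dom p$. Add at
the coordinate $\beta+n$ an affine map on $\{0,g\}$ whose only zero is $g$. The
result is a condition, and it forces $\pi_{\beta+n}(g)=0$. By density, $g$
belongs to the union above. Each $\pi_{\beta+n}^{-1}(0)$ is empty or is a coset
of $K_{\beta+n}$. This proves (ii), and Lemma~\ref{lem:criterion} gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorem~\ref{thm:positive}. Part (ii) follows from
Lemma~\ref{lem:ccc} and Theorem~\ref{thm:example}. The hypotheses of both parts
hold under the generalized continuum hypothesis, which is consistent relative
to ZFC.
\end{proof}

\begin{corollary}\label{cor:positive}
If there is no $Q$-set, then every $\R$-factorizable group is
$m$-factorizable, and its product with any compact group is $\R$-factorizable.
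Both assertions are independent of ZFC, provided that ZFC is consistent.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:known}.
\end{proof}

That a counterexample to Tkachenko's problem would have consequences of the
following kind is known; see~\cite[Section~8.5]{AT08} and~\cite{RS25}. For our
group they can be checked directly.

\begin{corollary}\label{cor:failure}
It is consistent, relative to ZFC, that there is an $\R$-factorizable group $G$
with all of the following properties:
\begin{enumerate}
\item some image of $G$ under a continuous bijective homomorphism is not
$\R$-factorizable;
\item $G\times G$ is not $\R$-factorizable;
\item $G\times\mathbb Z_2^{\omega_1}$ is not $\R$-factorizable;
\item $G$ is homeomorphic to a topological group that is not $\R$-factorizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $G$ from Theorem~\ref{thm:example}. As in the proof of
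Lemma~\ref{lem:criterion}, some coset $L$ of some $K_\beta$ is partitioned into
nonempty sets $L_\delta=L\cap U_{\gamma(\delta)}$, $\delta<\omega_1$.

For (i), let $\sigma$ be the group topology generated by $K_\beta$ and the
$K_\gamma$, $\gamma<\omega_1$. It is Hausdorff and coarser than the topology of
$G$. The sets $L_\delta$ form a discrete family of $\sigma$-clopen sets, so
$\sigma$ is not second countable. Let $\sigma_\delta$ be the second-countable
group topology generated by $K_\beta$, $K_{\gamma(\delta)}$ and the $K_\gamma$,
$\gamma<\delta$. There is $\varepsilon(\delta)<\omega_1$ such that
$K_{\varepsilon(\delta)}$ is not a $\sigma_\delta$-neighbourhood of $0$. Choose
$x_\delta\in L_\delta$. The set
\[
 O=\bigcup_{\delta<\omega_1}
   \bigl(L_\delta\cap(x_\delta+K_{\varepsilon(\delta)})\bigr)
\]
is $\sigma$-clopen. A $\sigma$-continuous homomorphism to a second-countable
group is $\sigma_\delta$-continuous for some $\delta$. Thus, if $(G,\sigma)$
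were $\R$-factorizable, $O$ would be $\sigma_\delta$-open for some $\delta$.
Then $O\cap L_\delta$ would be a $\sigma_\delta$-neighbourhood of $x_\delta$
contained in $x_\delta+K_{\varepsilon(\delta)}$, a contradiction.

For (ii), the set $\bigcup_\delta L_\delta\times L_\delta$ is clopen in
$G\times G$. Suppose that its characteristic function factors through a
continuous homomorphism $p$ onto a second-countable group. Fixing the second
variable at $x_\delta$, we see that each $L_\delta$ is open in the
second-countable topology induced by $x\mapsto p(x,0)$. This is impossible for
uncountably many disjoint nonempty sets.

Assertion (iii) follows from Lemma~\ref{lem:known}.

For (iv), note that $L$ and all $L_\delta$ are cosets of open subgroups of
countably infinite index. With $\omega$ discrete, the spaces $L\times\omega$
and $L_\delta\times\omega$ are therefore homeomorphic to $G$. Since $L$ is the
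topological sum of the $L_\delta$, the space $G$ is homeomorphic to the sum of
$\aleph_1$ copies of itself. Hence $G$ is homeomorphic to $G\times A$, where
$A$ is a discrete group of cardinality $\aleph_1$. This product is not
$\omega$-narrow, whereas every $\R$-factorizable group
is~\cite[Section~8.1]{AT08}.
\end{proof}

For continuous homomorphic images, squares and homeomorphisms, only the
consistency of a negative answer is proved here. We do not know whether
counterexamples to these three properties exist in ZFC.

\begin{thebibliography}{99}

\bibitem{AT08}
A.~Arhangel'skii and M.~Tkachenko,
\emph{Topological Groups and Related Structures},
Atlantis Studies in Mathematics, vol.~1, Atlantis Press and World Scientific,
2008.

\bibitem{CR66}
W.~W. Comfort and K.~A. Ross,
\emph{Pseudocompactness and uniform continuity in topological groups},
Pacific J. Math. \textbf{16} (1966), 483--496.

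\bibitem{Jones37}
F.~B. Jones,
\emph{Concerning normal and completely normal spaces},
Bull. Amer. Math. Soc. \textbf{43} (1937), 671--677.

\bibitem{Kunen80}
K.~Kunen,
\emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{Miller84}
A.~W. Miller,
\emph{Special subsets of the real line},
in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984,
201--233.

\bibitem{PXY26}
D.~Peng, L.-H. Xie and J.~Yang,
\emph{The answer about Itzkowitz's Problems on FSIN groups},
arXiv:2609.07438, 2026.

\bibitem{RS25}
E.~Reznichenko and O.~Sipacheva,
\emph{Weird $\R$-factorizable groups},
preprint, 2025.

\bibitem{Tk91a}
M.~G. Tkachenko,
\emph{Factorization theorems for topological groups and their applications},
Topology Appl. \textbf{38} (1991), 21--37.

\bibitem{Tk91b}
M.~G. Tkachenko,
\emph{Subgroups, quotient groups and products of $\R$-factorizable groups},
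Topology Proc. \textbf{16} (1991), 201--231.

\bibitem{Tk04}
M.~Tkachenko,
\emph{$\R$-factorizable groups and subgroups of Lindel\"of $P$-groups},
Topology Appl. \textbf{136} (2004), 135--167.

\bibitem{XL12}
L.-H. Xie and S.~Lin,
\emph{$\R$-factorizability and $\omega$-uniform continuity in topological
groups},
Topology Appl. \textbf{159} (2012), 2711--2720.

\end{thebibliography}
\end{document}
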